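\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Multifractal analysis beyond box partitioning\\ using exact sampling of rare eigenstates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the cost of computing the ensemble-averaged singularity spectrum $f(\alpha)$ of the Anderson model by box-size scaling. Among all choices of origins for cubic boxes, the average over every origin is shown to be optimal. Even this scheme needs about $(L/l)^{|f(\alpha)|}$ eigenstates where $f(\alpha)<0$. We then give a method which is not subject to this limit. It tunes one site energy to create an eigenstate at a prescribed energy, and discards most unsuitable samples before the state is computed. We prove that it samples exactly the states which determine the moment $\av{P_q}$, and that its statistical error for $\ln\av{P_q}$ has a known, model-independent distribution. For $q\geqslant2$ we also prove a cost bound valid at every disorder and system size. Under the usual scaling law for critical eigenstates, the bound is $L^{2d}(L/l)^{\tau(q)-\tau(2)}$ up to logarithms. Under the usual scaling law for the local density of states it drops to $L^{2d}$, the cost of one eigenstate, whenever $\tau(q)\leqslant d$.
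\end{abstract}

\section{Introduction}
\label{sec-intro}

Multifractal analysis (MFA) describes a critical eigenstate $\psi$ through the moments of its box probabilities \cite{Jan94,EveM08}. A lattice of $N=L^d$ sites is divided into boxes of $m=l^d$ sites. If $\mu_k$ is the sum of $|\psi_i|^2$ over box $k$, the generalised inverse participation ratio is $P_q=\sum_k\mu_k^q$. At the Anderson transition its ensemble average is believed to follow
\begin{equation}
\av{P_q}\propto\lambda^{\tau(q)},\qquad \lambda\equiv l/L .
\label{eq-scaling}
\end{equation}
The singularity spectrum is then given by $\alpha_q=\tau'(q)$ and $f(\alpha_q)=q\alpha_q-\tau(q)$. In box-size scaling these exponents are found by changing $l$ at fixed $L$.

Rodriguez, Vasquez and R\"omer \cite{RodVR09a} compared several partitioning schemes numerically and recommended cubic boxes with integer $L/l$ and a single origin. Thiem and Schreiber \cite{ThiS13}, following Ref.~\cite{SchG91}, later obtained smaller errors by averaging over all origins for unrestricted $l$. High-precision work combines box and system sizes, and uses only one state per sample because states of the same sample are correlated \cite{RodVSR11}. All these approaches first compute eigenstates and then search them for boxes of large probability. Where $f(\alpha)<0$ such boxes are rare, and it was argued in Ref.~\cite{RodVR08} that the number of states must grow as $L^{|f(\alpha)|}$.

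Here we prove that no choice of origins avoids this growth, and we construct a method that does not have to compute all those states. Its advantages are that (i) it gives independent and exact samples of the relevant rare states, (ii) its error bars are known in advance, and (iii) its cost is smaller by a power of $L/l$ in the tail of the spectrum. The first two properties and the cost bound behind the third are proved for the finite Anderson model without any scaling assumption. Scaling laws enter only when the bound is converted into critical exponents. The work is analytical, and no simulations are reported.

\section{The Anderson model and its eigenstates at fixed energy}
\label{sec-model}

On a periodic hypercubic lattice with $L\geqslant3$ we take
\begin{equation}
H=\sum_i\varepsilon_i|i\rangle\langle i|+\sum_{|i-j|=1}|i\rangle\langle j| ,
\end{equation}
with independent $\varepsilon_i$ uniform in $I=[-W/2,W/2]$. The eigenvalues are $E_n$ and the real normalised eigenvectors are $\psi_n$. We fix an energy $E$ and put $\Lambda=2d+W/2+|E|$, so that $\|H-E\|\leqslant\Lambda$. The case studied in Ref.~\cite{RodVR09a} is $d=3$, $W=16.5$, $E=0$. The symbol $\EE$ denotes expectation over all random variables. Constants $C$ may depend on $d$, $W$, $E$ and the orders of the moments, but not on $l$ or $L$.

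The density of states $\nu$ and the ensemble average of an observable $O(\psi)=O(-\psi)$ are defined by
\begin{equation}
N\nu\av{O}=\EE\sum_n\delta(E-E_n)\,O(\psi_n),\qquad \av{1}=1 .
\label{eq-ensemble}
\end{equation}
This is the average over a narrow energy window in the limit of zero width. We assume $\nu>0$.

Such states can be generated without diagonalisation. Fix a site $x$ and let $H_v$ be $H$ with $\varepsilon_x$ replaced by $v$. Let $H'$ be $H$ with row and column $x$ deleted, and let $h$ be the vector of hoppings from $x$ to the other sites. Writing the $x$ component first, define
\begin{equation}
u=\big(1,\,-(H'-E)^{-1}h\big),\qquad \psi=\frac{u}{\|u\|},\qquad v_*=E+h^T(H'-E)^{-1}h .
\label{eq-tune}
\end{equation}
Then $H_{v_*}\psi=E\psi$. Let $w=1$ if $v_*\in I$ and $w=0$ otherwise. The following identity is a form of spectral averaging \cite{KunS80,SimW86}. Integration over one site energy has also been used to compute distribution tails on the Bethe lattice \cite{BirHT22}.

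\begin{lemma}
\label{lem-tune}
For bounded $O$ we have $\EE[w\,O(\psi)]=WN\nu\av{\psi_x^2\,O}$.
\end{lemma}

\begin{proof}
Fix all site energies except $v$. If $H_v$ and $H_{v'}$ share an eigenvalue, with eigenvectors $\chi$ and $\chi'$, then $(v-v')\chi_x\chi'_x=0$. Hence, apart from finitely many $v$, every eigenvector of $H_v$ that is nonzero at $x$ has its eigenvalue outside the spectrum of $H'$. It is then given by \eqref{eq-tune} with $v_*(E_n)=v$. Since $dv_*/dE=\|u\|^2=\psi_x^{-2}$, a change of variables gives, for any test function $g$,
\[
\int_I dv\sum_n g(E_n)\,\psi_{n,x}^2\,O(\psi_n)=\int dE\,g(E)\,w\,O(\psi).
\]
Averaging over the other site energies proves the identity for almost every $E$.

At any given $E$, the matrix $H'-E$ is almost surely invertible. Also $v_*\neq\pm W/2$ almost surely, because $v_*$ is a non-constant rational function of the site energies. By dominated convergence, $\EE[wO]$ is continuous in $E$ for continuous $O$. Summation over $x$ shows that \eqref{eq-ensemble} is continuous too. The identity therefore holds at every $E$. As an identity between measures, it extends to all bounded $O$.
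\end{proof}

Translation invariance gives $\av{\psi_x^2}=1/N$, so $\PP(w=1)=W\nu\leqslant1$.

\section{Ensemble averaging for the MFA}
\label{sec-mfa}

Fix one cubic box $B$ with $1\leqslant l\leqslant L/2$ and write $\mu=\sum_{i\in B}\psi_i^2$. All boxes are statistically equivalent, so $\av{P_q}=(N/m)\av{\mu^q}$. We use this as the definition when $L/l$ is not an integer. The MFA requires the two quantities
\begin{equation}
p_q=W\nu\av{P_q},\qquad a_q=\frac{\av{\mu^q\ln\mu}}{\av{\mu^q}} .
\label{eq-targets}
\end{equation}
The slopes of $\ln p_q$, $a_q$ and $qa_q-\ln p_q$ against $\ln\lambda$ give $\tau(q)$, $\alpha_q$ and $f(\alpha_q)$. The factor $W\nu$ is independent of $l$ and does not affect them. Note that $a_q$ is the mean of $\ln\mu$ in the \emph{$q$-weighted ensemble}
\begin{equation}
\av{O}_q=\av{\mu^q O}/\av{\mu^q}.
\label{eq-tilted}
\end{equation}

\section{Partitioning with arbitrary box origins}
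\label{sec-partition}

Let $\mu_y$ be the probability in the box with corner $y$. By a partitioning scheme we mean an estimator
\[
S=\sum_y c_y\,\mu_y^q,\qquad c_y\geqslant0,\qquad \sum_y c_y=N/m ,
\]
with weights chosen independently of the state. Its mean is $\av{P_q}$. This class contains the single-origin and multiple-origin schemes of Ref.~\cite{RodVR09a}. It also contains the all-origin sum $S_q^\circ=m^{-1}\sum_y\mu_y^q$ of Ref.~\cite{ThiS13}.

\begin{proposition}
\label{prop-partition}
Consider any translation-invariant ensemble of states and $q>1$.

(a) For every scheme $S$ and convex function $\Phi$, $\av{\Phi(S^\circ_q)}\leqslant\av{\Phi(S)}$. In particular, $S_q^\circ$ has the smallest variance.

(b) Let $\bar S$ be the mean of $S$ over $K$ states from the ensemble, with arbitrary correlations between them. For $1\leqslant s<q$,
\begin{equation}
\PP\big(\bar S\geqslant\tfrac12\av{P_q}\big)\leqslant C\,K^{1-s/q}\,\av{P_s}\,\av{P_q}^{-s/q}.
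\label{eq-barrier}
\end{equation}
\end{proposition}

\begin{proof}
The sum $S^\circ_q$ is the average of $S$ over the $N$ translates of the state. Jensen's inequality gives (a).

For (b), let $\mu_{\max}=\max_y\mu_y$. The corresponding box contains a cube of side $\lceil l/2\rceil$ with probability at least $2^{-d}\mu_{\max}$. This cube lies in at least $2^{-d}m$ boxes, so $S_s^\circ\geqslant2^{-d(s+1)}\mu_{\max}^s$. It follows that
\[
S_q^\circ\leqslant\mu_{\max}^{q-s}S_s^\circ\leqslant C\,(S_s^\circ)^{q/s}.
\]
Put $\theta=s/q$. The function $t^\theta$ is subadditive and concave, so (a) gives
\[
\EE\,\bar S^{\theta}\leqslant K^{1-\theta}\av{S^\theta}\leqslant K^{1-\theta}\av{(S_q^\circ)^\theta}\leqslant CK^{1-\theta}\av{P_s}.
\]
Markov's inequality completes the proof.
\end{proof}

Part (a) is a Rao--Blackwell argument, and supports the numerical finding of Ref.~\cite{ThiS13}. To interpret part (b), insert \eqref{eq-scaling} and $K\leqslant\lambda^{-b}$. The power of $\lambda$ in \eqref{eq-barrier} is then
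\[
\Big(1-\frac sq\Big)\Big[\tau(q)-q\,\frac{\tau(q)-\tau(s)}{q-s}-b\Big],
\]
and the square bracket tends to $-f(\alpha_q)-b$ as $s\to q$. Thus, if $0\leqslant b<-f(\alpha_q)$, every scheme returns less than half of the true moment, with probability tending to one as $\lambda\to0$. This confirms the threshold proposed in Ref.~\cite{RodVR08}. Corresponding results are known for random cascades \cite{BacGHM10}.

\section{Sampling rare eigenstates using early rejection}
\label{sec-sampler}

Lemma~\ref{lem-tune} suggests drawing $x$ in $B$, computing $\psi$, and keeping it with probability $w\mu^{q-1}$. This samples \eqref{eq-tilted}, but nearly every computed state is thrown away. We therefore look for inexpensive bounds which prove that a state will be rejected before it is computed. Early rejection by bounds is a classical device \cite{Dev86}, and has been used with Lanczos quadrature in other sampling problems \cite{LiSJ16}. The difficulty here is that the Hamiltonian $H_{v_*}$ is itself unknown until the end.

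Let $e_x$ be the unit vector at $x$, and define
\[
A=(H_v-E)(1-e_xe_x^T)(H_v-E),\qquad b_v=(H_v-E)e_x=b_0+ve_x .
\]
The matrix $A$ does not depend on $v$. It satisfies
\begin{equation}
0\leqslant A\leqslant\Lambda^2,\qquad A+b_vb_v^T=(H_v-E)^2,\qquad A\psi=0,\qquad b_{v_*}^T\psi=0 .
\label{eq-A}
\end{equation}
We use the energy resolutions $\eta_j=2^{-j}\Lambda$ for $j=0,\dots,J$, where $J=\lceil\log_2N\rceil$. To each we attach a Dirichlet filter, familiar from Chebyshev expansions \cite{WeiWAF06},
\[
Q_j=\frac1{2n+1}\Big[1+2\sum_{k=1}^{n}T_k\big(1-2A/\Lambda^2\big)\Big],\qquad n=2^j .
\]
On an eigenvector of $A$ with eigenvalue $\Lambda^2\sin^2\vartheta$, the filter equals $\sin[(2n+1)\vartheta]/[(2n+1)\sin\vartheta]$. Its modulus is at most $\min\{1,\eta_j/(\Lambda|\sin\vartheta|)\}$. Hence
\begin{equation}
Q_j\psi=\psi,\qquad Q_j^2\leqslant2\eta_j^2(A+\eta_j^2)^{-1}.
\label{eq-filter}
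\end{equation}
For a real probe vector $\phi$ put
\begin{equation}
R_j=\sup_{v\in I}\ \min_{c\in\mathbb R}\ \|Q_j(\phi-c\,b_v)\|^2 .
\label{eq-R}
\end{equation}
The Chebyshev recursion yields $Q_j\phi$, $Q_jb_0$ and $Q_je_x$ in $O(2^jN)$ operations. Given their scalar products, \eqref{eq-R} is the elementary maximisation of a ratio of two quadratics in $v$.

By \eqref{eq-A} and \eqref{eq-filter}, $\phi^T\psi=[Q_j(\phi-c\,b_{v_*})]^T\psi$ for every $c$. The Cauchy--Schwarz inequality then gives the required bound,
\begin{equation}
(\phi^T\psi)^2\leqslant R_j\qquad\text{whenever }w=1 .
\label{eq-certificate}
\end{equation}

One \emph{attempt} of the sampler consists of three steps.
\begin{enumerate}
\item Draw $x$ uniformly in $B$ and draw the site energies away from $x$. Draw $\phi$ with independent standard normal entries on $B$ and zeros elsewhere. Draw $U$ uniformly in $[0,1]$ and set $t=U^{1/(q-1)}$.
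\item Compute $R_0,R_1,\dots,R_J$ in turn. Abandon the attempt as soon as $R_j<t$.
\item Otherwise solve \eqref{eq-tune}. Accept $\psi$ if $w=1$ and $t\leqslant\mu\leqslant(\phi^T\psi)^2$.
\end{enumerate}
Independent attempts are repeated until $K\geqslant2$ states have been accepted. Following Huber \cite{Hub17}, we also draw one independent exponential variable of unit mean per attempt, and call their sum $\Gamma$. Let $c_0=\operatorname{erfc}(1/\sqrt2)\approx0.317$, and let $\Psi$ be the digamma function.

\begin{theorem}
\label{thm-exact}
Let $q>1$. An attempt succeeds with probability $c_0p_q$, and the accepted states are independent samples of the ensemble \eqref{eq-tilted}. The estimator
\[
\hat y=\Psi(K)-\ln(c_0\Gamma)
\]
is unbiased for $\ln p_q$. The distribution of its error depends only on $K$, and its variance is $\Psi'(K)<1/(K-1)$. The mean $\hat a$ of $\ln\mu$ over the accepted states is unbiased for $a_q$ and independent of $\hat y$, with
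\[
\operatorname{Var}\hat a\leqslant\frac1K\Big(d\,|\ln\lambda|+\frac{\sqrt2}{q-1}\Big)^2 .
\]
\end{theorem}

\begin{proof}
If the conditions of step 3 hold, then \eqref{eq-certificate} gives $R_j\geqslant t$ for all $j$. Step 2 therefore never removes a state that would have been accepted.

Given $x$ and the disorder, $\phi^T\psi$ is a centred normal variable of variance $\mu$. The events $(\phi^T\psi)^2\geqslant\mu$ and $t\leqslant\mu$ are independent, with probabilities $c_0$ and $\mu^{q-1}$. By Lemma~\ref{lem-tune},
\[
\EE[O(\psi)\mathbf 1_{\rm accept}]=\frac{c_0WN\nu}{m}\sum_{x\in B}\av{\psi_x^2\,\mu^{q-1}O}=c_0p_q\av{O}_q .
\]
This proves the first statement. As the attempts are independent, the accepted states are independent of each other and of the number of attempts.

Regard the exponential variables as waiting times between attempts. The acceptances then form a Poisson process of rate $c_0p_q$, so $c_0p_q\Gamma$ has the Gamma distribution of shape $K$ and unit scale. Its logarithm has mean $\Psi(K)$ and variance $\Psi'(K)=\sum_{n\geqslant K}n^{-2}$.

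Finally, $\av{\mu}=\lambda^d$ and $\av{\mu^q}\geqslant\lambda^{dq}$. In the ensemble \eqref{eq-tilted}, the probability of $\mu\leqslant y$ is therefore at most $y^{q-1}\av{\mu}/\av{\mu^q}\leqslant(y/\lambda^d)^{q-1}$. The non-negative variable $-\ln\mu$ is thus stochastically smaller than $d|\ln\lambda|$ plus an exponential variable of mean $1/(q-1)$. This bounds its second moment as claimed.
\end{proof}

With independent runs for different $l$, the points in the fit for $\tau(q)$ have independent errors of exactly known distribution. No variance has to be estimated from a heavy-tailed sample.

\section{Bounding the cost of the sampler}
\label{sec-cost}

We count exact arithmetic operations and random draws at unit cost. The sparse system \eqref{eq-tune} can be solved in $O(N^2)$ operations, for example by at most $N$ conjugate-gradient steps on its normal equations.

Let $G=(H-E-i\eta)^{-1}$, and let $\mu_n$ be the probability of $\psi_n$ in $B$. Up to a factor $\pi$, the broadened local density of states (LDOS) averaged over $B$ is
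\begin{equation}
\rho(\eta)=\frac1m\sum_{i\in B}\im G_{ii}=\frac1m\sum_n\mu_n\,k_\eta(E_n-E),\qquad k_\eta(y)=\frac{\eta}{y^2+\eta^2}.
\label{eq-ldos}
\end{equation}

\begin{theorem}
\label{thm-cost}
Let $q\geqslant2$, and let $\mathcal C$ be the mean number of operations per accepted state, including all failed attempts.

(a) For every $\delta>0$, with $\bar p_2=\sup_{|E'-E|\leqslant\delta}p_2(E')$,
\begin{equation}
\mathcal C\leqslant C\,N(\ln N)^3\,\frac{N\bar p_2+m+\delta^{-1}}{p_q}.
\label{eq-costa}
\end{equation}

(b) Suppose that, for some $\kappa\geqslant1$ and $0\leqslant\tau\leqslant d(q-1)$,
\begin{equation}
\EE\,[m\eta\,\rho(\eta)]^q\leqslant\kappa\,(m\eta)^{1+\tau/d}\qquad\text{for }\ \frac{\Lambda}{2N}\leqslant\eta\leqslant\frac1m .
\label{eq-ldosscaling}
\end{equation}
Then
\begin{equation}
\mathcal C\leqslant C\kappa\,N^2(\ln N)^2\,\frac{\lambda^{\min(\tau,d)}}{p_q}.
\label{eq-costb}
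\end{equation}
\end{theorem}

The main step is to bound the survival probability $\pi_j=\PP(R_j\geqslant t)$ by moments of the original, untuned ensemble.

\begin{lemma}
\label{lem-survival}
For $2\leqslant s\leqslant q$,
\begin{equation}
\pi_j\leqslant C\,(j+1)\,(m\eta_j)^{s-1}\max_{i\leqslant j}\EE\,\rho(\eta_i)^s .
\label{eq-survival}
\end{equation}
\end{lemma}

\begin{proof}
We have $\pi_j=\EE\min(1,R_j)^{q-1}\leqslant\EE R_j^{s-1}$. Write $\eta=\eta_j$, let $G_v$ be the resolvent of $H_v$ at $E+i\eta$, and put
\[
F(v)=\eta\,\phi^T(\im G_v)\phi=\eta^2\|G_v\phi\|^2 .
\]

\emph{From the filter to the resolvent.} Let $M=A+\eta^2$ and $D=M+b_vb_v^T=(H_v-E)^2+\eta^2$. Choose $\chi=D^{-1}\phi$ and $c=b_v^T\chi$, so that $\phi-c\,b_v=M\chi$. By \eqref{eq-filter},
\[
\|Q_jM\chi\|^2\leqslant2\eta^2\chi^TM\chi\leqslant2\eta^2\chi^TD\chi=2F(v).
\]
Hence $R_j\leqslant2F(v_1)$, where $v_1$ maximises $F$ on $I$.

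\emph{From the maximum to an average.} The rank-one resolvent formula gives $(G_v)_{xx}=1/(v-z)$, where $z=-1/(G_0)_{xx}$ is not real. It also shows that the vector $\xi(v)=(v-z)G_v\phi$ is affine in $v$. Thus $F(v)=\eta^2\|\xi(v)\|^2/|v-z|^2$.

Take a subinterval of $I$ with one end at $v_1$ and length $\sigma=\frac12\min(|v_1-z|,W)$. On this interval,
\[
|v-z|\leqslant\tfrac32|v_1-z|,\qquad |(G_v)_{xx}|+W^{-1}\geqslant\frac1{3\sigma}.
\]
Let $\ell(v)$ be the real part of the component of $\xi(v)$ along $\xi(v_1)$. It is affine, with $|\ell(v)|\leqslant\|\xi(v)\|$ and $\ell(v_1)=\|\xi(v_1)\|$. If $\ell$ falls to $\ell(v_1)/3$ at distance $r$ from $v_1$, it reaches $-\ell(v_1)/3$ at distance $2r$. Hence $|\ell|\geqslant\ell(v_1)/3$ on at least half of the interval, and there $F\geqslant\frac4{81}F(v_1)$. Integration gives
\begin{equation}
F(v_1)^{s-1}\leqslant6\Big(\frac{81}{4}\Big)^{s-1}\int_I\frac{dv}{W}\,\big(1+W|(G_v)_{xx}|\big)F(v)^{s-1}.
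\label{eq-maxavg}
\end{equation}

\emph{Taking expectations.} The integral in \eqref{eq-maxavg} restores the original distribution of $\varepsilon_x$. At fixed disorder, $F$ is a sum of squared standard normal variables, with non-negative weights that add up to $m\eta\rho(\eta)$. By Minkowski's inequality, the average of $F^{s-1}$ over $\phi$ is at most $C[m\eta\rho(\eta)]^{s-1}$. Therefore
\begin{equation}
\pi_j\leqslant C(m\eta)^{s-1}\,\EE\Big[\Big(1+\frac Wm\sum_{x\in B}|G_{xx}|\Big)\rho(\eta)^{s-1}\Big].
\label{eq-almost}
\end{equation}
For $|y|\leqslant\Lambda$ there is an $i\leqslant j$ such that $\eta_i$ lies between $\max(|y|,\eta)$ and twice that value. For this $i$ we have $(y^2+\eta^2)^{-1/2}\leqslant4k_{\eta_i}(y)$. Also $1\leqslant2\Lambda k_{\eta_0}(y)$. By the spectral decomposition, the round bracket in \eqref{eq-almost} is at most $C\sum_{i\leqslant j}\rho(\eta_i)$. H\"older's inequality now gives \eqref{eq-survival}.
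\end{proof}

We also need the extension of Minami's estimate \cite{Min96} proved in Refs.~\cite{GraV07,BelHS07}: for every $\eta>0$, each $n\times n$ principal minor of $\im G$ has expectation at most $(\pi/W)^n$.

Let $Y$ be the restriction of $\eta\im G$ to a set of $r$ sites. Since $0\leqslant Y\leqslant1$, we have $2^{\Tr Y}\leqslant\det(1+Y)$. Expanding the determinant in principal minors gives
\begin{equation}
\EE\,2^{\Tr Y}\leqslant e^{\beta},\qquad \beta=\pi r\eta/W .
\label{eq-exp}
\end{equation}
It follows that $\EE(\Tr Y)^s\leqslant C(\beta+\beta^s)$ for $s\geqslant1$. For $\beta\leqslant1$ use $y^s\leqslant C(2^y-1)$, and for $\beta>1$ integrate the exponential tail. Applying this to $B$, and applying \eqref{eq-exp} to the whole lattice with $\eta\geqslant\Lambda/(2N)$, we obtain
\begin{align}
\EE\,\rho(\eta)^s&\leqslant C\big[1+(m\eta)^{1-s}\big],\label{eq-apriori}\\
\PP\big(\Tr\im G>CN\ln N\big)&\leqslant N^{-2}.\label{eq-count}
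\end{align}

\begin{proof}[Proof of Theorem~\ref{thm-cost}]
Level $j+1$ is reached with probability at most $\pi_j$, and the final solve with probability at most $\pi_J$. Since $N\leqslant2^J<2N$, Wald's identity gives
\begin{equation}
\mathcal C\leqslant\frac{CN}{p_q}\Big(1+\sum_{j=0}^J2^j\pi_j\Big).
\label{eq-wald}
\end{equation}

(a) We claim that, for all $\eta\geqslant\Lambda/(2N)$,
\begin{equation}
m\,\EE\,\rho(\eta)^2\leqslant C\big(N\bar p_2\ln N+m+\delta^{-1}\big).
\label{eq-second}
\end{equation}
For $\eta\geqslant\delta$ this follows from \eqref{eq-apriori}. For $\eta<\delta$, split the sum \eqref{eq-ldos} into a near part with $|E_n-E|\leqslant\delta$ and a far part. Since $k_\eta(y)\leqslant2k_\delta(y)$ for $|y|>\delta$, the far part is at most $2\rho(\delta)$ and is again covered by \eqref{eq-apriori}. For the near part, the Cauchy--Schwarz inequality gives
\[
\rho_{\rm near}^2\leqslant\frac{\Tr\im G}{m^2}\sum_{\rm near}\mu_n^2\,k_\eta(E_n-E).
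\]
By \eqref{eq-ensemble} and \eqref{eq-targets}, the expectation of the last sum is
\[
\frac mW\int_{E-\delta}^{E+\delta}k_\eta(E'-E)\,p_2(E')\,dE'\leqslant\frac{\pi m}{W}\,\bar p_2 .
\]
Outside the event in \eqref{eq-count} the trace is at most $CN\ln N$. On that event we use $\rho\leqslant1/\eta\leqslant2N/\Lambda$, so it contributes at most a constant to $\EE\rho^2$. This proves \eqref{eq-second}.

Lemma~\ref{lem-survival} with $s=2$ and $2^j\eta_j=\Lambda$ now bounds each $2^j\pi_j$ by $C\ln N$ times the right-hand side of \eqref{eq-second}. There are $O(\ln N)$ levels, and \eqref{eq-costa} follows.

(b) The levels with $m\eta_j>1$ contribute at most $2\Lambda m$ to the sum in \eqref{eq-wald}, because $\pi_j\leqslant1$. For the other levels, \eqref{eq-ldosscaling} and \eqref{eq-apriori} give
\[
\max_{i\leqslant j}\EE\,\rho(\eta_i)^q\leqslant C\kappa\,(m\eta_j)^{1-q+\tau/d},
\]
since the exponent is not positive. We apply Lemma~\ref{lem-survival} with $s=q$ and use $\Lambda\lambda^d/2\leqslant m\eta_j\leqslant1$. This gives
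\[
2^j\pi_j\leqslant C\kappa\,m\,(m\eta_j)^{\tau/d-1}\ln N\leqslant C\kappa\,N\lambda^{\min(\tau,d)}\ln N .
\]
Summing over $j$ and noting that $m=N\lambda^d$ proves \eqref{eq-costb}.
\end{proof}

\section{Comparing the strategies at criticality}
\label{sec-compare}

We now insert the accepted, but unproved, scaling laws of the transition. We read \eqref{eq-scaling} as a two-sided bound with constants independent of $l$ and $L$, and take $\nu$ to be bounded away from zero.

In \eqref{eq-costa} choose $\delta^{-1}=N\lambda^{\tau(2)}$, and assume that \eqref{eq-scaling} for $q=2$ holds throughout this window. The window is very narrow. In three dimensions $\tau(2)\approx1.3$ \cite{MilEM02}, so $\delta\lesssim L^{-1.7}$. The correlation-length exponent $1.59$ \cite{RodVSR11} gives a critical region of width at least of order $L^{-0.63}$. Since $\tau(2)\leqslant d$, we find
\begin{equation}
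\mathcal C\leqslant C\,N^2(\ln N)^3\,(L/l)^{\tau(q)-\tau(2)}.
\label{eq-finala}
\end{equation}

Condition \eqref{eq-ldosscaling} with $\tau=\tau(q)$ has the right-hand side $\kappa(l/L_\eta)^{d+\tau(q)}$, where $L_\eta=\eta^{-1/d}$. It is the standard statement that a finite energy resolution replaces $L$ by $L_\eta$ \cite{HucK97}, written here for a Lorentzian window. With it,
\begin{equation}
\mathcal C\leqslant C\,N^2(\ln N)^2\,(L/l)^{\max\{\tau(q)-d,\,0\}}.
\label{eq-finalb}
\end{equation}

By Theorem~\ref{thm-exact}, a relative error $\epsilon$ in $p_q$ needs only about $\epsilon^{-2}$ accepted states. To compare with partitioning, we assign the cost $N^2$ to one eigenstate. This is the operation count of $N$ Lanczos steps, and also that of one nested-dissection factorisation in three dimensions \cite{LipRT79}. As in Refs.~\cite{RodVR09a,ThiS13,RodVSR11}, a bounded number of states is taken from each sample. Table~\ref{tab-cost} collects the results.

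\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Method & Power of $L/l$ in cost$/N^2$ & Example\\
\hline
Any partitioning scheme & at least $\tau(q)-q\alpha_q$ & $L^{9}$\\
Sampler, eigenstate scaling & at most $\tau(q)-\tau(2)$ & $L^{7.7}$\\
Sampler, LDOS scaling & at most $\max\{\tau(q)-d,0\}$ & $L^{6}$\\
\hline
\end{tabular}
\caption{Cost of a fixed relative accuracy for $q\geqslant2$ and $f(\alpha_q)<0$, omitting subpolynomial factors. The last column is the total cost for $d=3$ and fixed $l$ at the end point $f(0)=-3$ suggested in Ref.~\cite{RodVR08}.}
\label{tab-cost}
\end{table}

Eigenstate scaling alone thus gives a saving by a power of $L/l$ whenever $q\alpha_q<\tau(2)$. Numerical data indicate that $f(0)$ is finite \cite{RodVR08}, which means that $\tau(q)$ is bounded. Concavity then gives $q\alpha_q\leqslant2[\tau(q)-\tau(q/2)]\to0$. The exponent of the saving therefore tends to $\tau(2)\approx1.3$ at large $q$, whatever the value of $f(0)$.

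With LDOS scaling, the rare-event penalty is only logarithmic for all $\tau(q)\leqslant d$. The left zero of the spectrum lies at $\alpha_-\lesssim0.68$ \cite{RodVR09b}, and $\tau(q)\leqslant q\alpha_-$. In three dimensions this range therefore extends at least to $q\approx4.4$. If $f(0)\geqslant-3$, it contains every $q\geqslant2$.

These are operation counts in exact arithmetic and not timings. Preconditioned eigensolvers \cite{BolN07} can be much faster than $N^2$ in practice, and the sizes at which the sampler overtakes them remain to be determined. At the end point used in Table~\ref{tab-cost}, however, partitioning needs about $N$ states of $N$ amplitudes each. Merely writing them down then costs as much as \eqref{eq-finalb}, up to subpolynomial factors.

\section{Conclusion}

For cubic boxes and given eigenstates, the all-origin average is the best partitioning scheme for $\av{P_q}$. No choice of origins, however, reduces the power of $L/l$ in the number of states needed to reach negative fractal dimensions. Tuning one site energy and rejecting samples early gives exact access to the rare states, with error bars known in advance. Under the standard scaling laws it lowers the cost by a power of $L/l$ in the tail of the spectrum. For $q\geqslant2$ and $\tau(q)\leqslant d$, the cost is within logarithmic factors of that of a single eigenstate.

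The method does not remove finite-size corrections, and it does not accelerate typical averages or negative moments. If the symmetry $f(2d-\alpha)=f(\alpha)+d-\alpha$ \cite{MirFME06} is assumed, the left tail obtained in this way also determines the right end of the spectrum.

\begin{thebibliography}{99}

\bibitem{Jan94}
M. Janssen, Int. J. Mod. Phys. B {\bf 8}, 943 (1994).

\bibitem{EveM08}
F. Evers and A.~D. Mirlin, Rev. Mod. Phys. {\bf 80}, 1355 (2008).

\bibitem{RodVR09a}
A. Rodriguez, L.~J. Vasquez and R.~A. R\"omer, Eur. Phys. J. B {\bf 67}, 77 (2009), arXiv:0807.4854.

\bibitem{ThiS13}
S. Thiem and M. Schreiber, Eur. Phys. J. B {\bf 86}, 48 (2013), arXiv:1204.3755.

\bibitem{SchG91}
M. Schreiber and H. Grussbach, Phys. Rev. Lett. {\bf 67}, 607 (1991).

\bibitem{RodVSR11}
A. Rodriguez, L.~J. Vasquez, K. Slevin and R.~A. R\"omer, Phys. Rev. B {\bf 84}, 134209 (2011).

\bibitem{RodVR08}
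A. Rodriguez, L.~J. Vasquez and R.~A. R\"omer, Phys. Rev. B {\bf 78}, 195107 (2008).

\bibitem{KunS80}
H. Kunz and B. Souillard, Commun. Math. Phys. {\bf 78}, 201 (1980).

\bibitem{SimW86}
B. Simon and T. Wolff, Commun. Pure Appl. Math. {\bf 39}, 75 (1986).

\bibitem{BirHT22}
G. Biroli, A.~K. Hartmann and M. Tarzia, Phys. Rev. B {\bf 105}, 094202 (2022).

\bibitem{BacGHM10}
E. Bacry, A. Gloter, M. Hoffmann and J.-F. Muzy, Ann. Appl. Probab. {\bf 20}, 1729 (2010).

\bibitem{Dev86}
L. Devroye, {\em Non-Uniform Random Variate Generation} (Springer, New York, 1986).

\bibitem{LiSJ16}
C. Li, S. Sra and S. Jegelka, Proc. Mach. Learn. Res. {\bf 48}, 1766 (2016).

\bibitem{WeiWAF06}
A. Wei{\ss}e, G. Wellein, A. Alvermann and H. Fehske, Rev. Mod. Phys. {\bf 78}, 275 (2006).

\bibitem{Hub17}
M. Huber, Random Struct. Algorithms {\bf 50}, 173 (2017).

\bibitem{Min96}
N. Minami, Commun. Math. Phys. {\bf 177}, 709 (1996).

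\bibitem{GraV07}
G.~M. Graf and A. Vaghi, Lett. Math. Phys. {\bf 79}, 17 (2007).

\bibitem{BelHS07}
J.~V. Bellissard, P.~D. Hislop and G. Stolz, J. Stat. Phys. {\bf 129}, 649 (2007), arXiv:math-ph/0703058.

\bibitem{MilEM02}
A. Mildenberger, F. Evers and A.~D. Mirlin, Phys. Rev. B {\bf 66}, 033109 (2002).

\bibitem{HucK97}
B. Huckestein and R. Klesse, Phys. Rev. B {\bf 55}, R7303 (1997).

\bibitem{LipRT79}
R.~J. Lipton, D.~J. Rose and R.~E. Tarjan, SIAM J. Numer. Anal. {\bf 16}, 346 (1979).

\bibitem{RodVR09b}
A. Rodriguez, L.~J. Vasquez and R.~A. R\"omer, Phys. Rev. Lett. {\bf 102}, 106406 (2009).

\bibitem{BolN07}
M. Bollh\"ofer and Y. Notay, Comput. Phys. Commun. {\bf 177}, 951 (2007).

\bibitem{MirFME06}
A.~D. Mirlin, Y.~V. Fyodorov, A. Mildenberger and F. Evers, Phys. Rev. Lett. {\bf 97}, 046803 (2006).

\end{thebibliography}
\end{document}
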